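# A short proof of Griess's theorem on the Optimism Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griess constructed 256 unit vectors in $\mathbb R^{16}$ with cosines $0,\pm\frac14,-1$ whose isometry group is a nonsplit extension $2^{1+8}_+\cdot GL(4,2)$. He deduced that the Nordstrom–Robinson code has automorphism group $2^4{:}A_7$. We prove all of this from first principles. The count $28=\binom82$ produces the symmetries, and the count $8\cdot15=\binom{16}2$ shows that there are no others. A splitting would give eight unit vectors with mutual inner products $-\frac14$, which is impossible.

## 1. Statement and background

Let $V=\mathbb F_2^4$. Call $f:V\to\mathbb F_2$ *quadratic* if it is a polynomial of degree at most 2. Then
$$b_f(x,y)=f(x+y)+f(x)+f(y)+f(0)$$
is an alternating bilinear form. The map $f\mapsto b_f$ is linear and onto the space of alternating forms. Its kernel is the space $R$ of the 32 affine functions.

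A *Kerdock set* is a set of eight alternating forms on $V$, including $0$, such that the sum of any two distinct members is nondegenerate. Given a Kerdock set $K$, put
$$C=\{f\text{ quadratic}: b_f\in K\},\qquad v_f=\tfrac14\sum_{x\in V}(-1)^{f(x)}e_x,\qquad X=\{v_f:f\in C\},$$
where $(e_x)_{x\in V}$ is the standard basis of $\mathbb R^{16}$. Let $G$ be the group of all orthogonal maps preserving $X$.

**Theorem.** *Kerdock sets exist, and for each of them the following hold.*

1. *$X$ consists of 256 unit vectors. The inner products of distinct members are exactly $0,\pm\frac14,-1$. The code $C$ is a nonlinear binary $(16,256,6)$ code.*
2. *$G$ is transitive on $X$ and has a normal subgroup $E\cong2^{1+8}_+$ with $G/E\cong GL(4,2)\cong A_8$.*
3. *The group of coordinate permutations preserving $C$ is $2^4{:}A_7$.*
4. *$G$ does not split over $E$.*

Sections 2–5 prove the theorem. Section 6 checks that $X$ and $G$ are the Optimism Code and Optimism Group of Griess [10], and derives the three-cosine codes in dimensions 14, 15 and 16.

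### Previous work

The binary code is due to Nordstrom and Robinson [13]. Its permutation group was determined by Berlekamp [2]. Goethals [9] obtains the code from the Golay code, and Bierbrauer [3] obtains it from the $A_7$-geometry. The description by quadratic forms, and with it part 1, goes back to Kerdock [11] and Cameron and Seidel [5].

There are three established approaches to the larger group.

* Griess [10] starts from a cocycle of $GL(4,2)\cong A_8$ inside the automorphism group of the Barnes–Wall lattice. He bounds $G$ using a $D_{16}$ root lattice, a uniserial module and stabilizers of pairs of frames. His nonsplitting arguments use the cohomology of $GL(3,2)$.
* Gillespie and Praeger [8, §3] determine the signed permutations preserving the code. They use the Golay code, $M_{24}$, Berlekamp's theorem and the classification of 2-transitive groups of degree 16.
* Calderbank, Cameron, Kantor and Seidel [4] relate Kerdock line systems to orthogonal spreads through extraspecial groups. Obtaining the group this way also requires the stabilizer of the spread, for which see Dye [7]. Abdukhalikov, Bannai and Suda [1] explain Griess's three-cosine codes in the Kerdock setting.

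### What is new

The contribution is the proof. It uses linear algebra, the fields $\mathbb F_8$ and $\mathbb F_{16}$, and elementary group theory. It needs no lattices, Golay code, cohomology, classification theorems or machine computation. The isomorphism $GL(4,2)\cong A_8$ is proved along the way.

Two ideas are borrowed, and both are proved in full here.

* The eight stars of Lemma 1 are Conwell's heptads [6]. Mogilnykh [12] deduces the corresponding count of eight codes from the uniqueness of the code and its known group. We obtain the group from the count.
* The dimension count of Lemma 3 is the real form of a standard argument on mutually unbiased bases [15]. Weiner [14] uses its complex form to locate a missing basis.

Together they reduce the determination of the full Euclidean group to a single equation, (2) below. I have not found this derivation, or the nonsplitting argument of Section 5, in the literature.

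## 2. The eight Kerdock sets

**Lemma 1.** *Kerdock sets exist. If $K$ is one, then the eight sets $K+b$ with $b\in K$ are distinct, and they are all the Kerdock sets.*

*Proof.* An alternating $4\times4$ matrix $(a_{ij})$ over $\mathbb F_2$ is nonsingular exactly when its Pfaffian
$$Q=a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23}$$
equals 1. This expression is the dot product of two vectors in $\mathbb F_2^3$. So there are $7\cdot4=28$ nondegenerate forms.

Using a pair of trace-dual bases of $\mathbb F_8$, identify the forms with pairs $(u,w)\in\mathbb F_8^2$ so that $Q(u,w)=\operatorname{Tr}(uw)$. Then
$$\{(0,0)\}\cup\{(t,t^{-1}):t\in\mathbb F_8^\times\}$$
is a Kerdock set. Indeed $\operatorname{Tr}(1)=1$, and if $z=s/t\ne1$ then $z^7=1$ gives
$$Q(s+t,\;s^{-1}+t^{-1})=\operatorname{Tr}(z)+\operatorname{Tr}(z^{-1})=z+z^2+\dots+z^6=1.$$

Now let $K=\{b_1,\dots,b_8\}$ be any Kerdock set. Label the edge $ij$ of the complete graph on eight vertices with the nondegenerate form $b_i+b_j$. Let $B(a,b)=Q(a+b)+Q(a)+Q(b)$ be the bilinear form of $Q$. Since $Q(b_i+b_k)=1+\delta_{ik}$, expanding gives
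$$B(b_i+b_j,\;b_k+b_l)=\delta_{ik}+\delta_{il}+\delta_{jk}+\delta_{jl}.\tag{1}$$
Thus two labels pair to 1 exactly when their edges share exactly one vertex.

Given two distinct edges, some third edge meets the first and misses the second. So distinct edges have distinct labels. There are $\binom82=28$ edges, and hence *every nondegenerate form labels exactly one edge*.

By (1), the sum of two distinct labels is nondegenerate exactly when the edges meet. A Kerdock set therefore consists of $0$ and the labels of seven pairwise meeting edges. A family of more than three pairwise meeting edges has a common vertex. So these seven edges form the star at some vertex $i$, and the Kerdock set is $K+b_i$. Conversely, the eight stars give eight distinct Kerdock sets. ∎

The group $GL(V)$ acts on forms by $(gb)(x,y)=b(g^{-1}x,g^{-1}y)$, and so it permutes the eight Kerdock sets.

**Lemma 2.** *This action identifies $GL(V)$ with $A_8$, and the stabilizer of $K$ with $A_7$.*

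*Proof.* Suppose $g$ fixes all eight stars. Each edge is the intersection of two stars, so $g$ fixes every nondegenerate form.

In any coordinate system, $x_1\wedge x_3$ is the sum of the nondegenerate forms $\omega=x_1\wedge x_2+x_3\wedge x_4$ and $\omega+x_1\wedge x_3$. So $g$ fixes $x_1\wedge x_3$ and preserves its radical, which is an arbitrary 2-dimensional subspace. Taking intersections, $g$ preserves every 1-dimensional subspace, so $g=1$.

The action is therefore faithful. Its image has order $15\cdot14\cdot12\cdot8=8!/2$, so it is $A_8$. ∎

## 3. The cosines

We have $|C|=8\cdot32=256$ and $\langle v_f,v_{f'}\rangle=\frac1{16}\sum_x(-1)^{q(x)}$, where $q=f+f'$.

If $b_f=b_{f'}$, then $q$ is affine. The inner product is $\pm1$ when $q$ is constant and $0$ otherwise.

If $b_f\ne b_{f'}$, then $b_q$ is nondegenerate, and
$$\Big(\sum_x(-1)^{q(x)}\Big)^2=\sum_a(-1)^{q(a)+q(0)}\sum_x(-1)^{b_q(x,a)}=16,$$
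because only $a=0$ contributes. The inner product is then $\pm\frac14$. Both signs occur, since $X=-X$.

Thus $X$ is the union of eight *frames* $F_b=\{v_f:b_f=b\}$, for $b\in K$. Each frame is an orthonormal basis together with its negative. Two vectors lie in different frames exactly when their inner product is $\pm\frac14$. In particular, $G$ permutes the frames.

The Hamming distance between $f$ and $f'$ is $8-8\langle v_f,v_{f'}\rangle$, so the nonzero distances in $C$ are $6,8,10,16$. Finally, $C$ is nonlinear because the eight members of $K$ have 28 distinct pairwise sums. This proves part 1.

## 4. The isometry group

**Lemma 3.** *Every element of $G$ is a signed permutation matrix.*

*Proof.* Give the real symmetric $16\times16$ matrices the inner product $\operatorname{tr}(MN)$. For $v\in X$, the matrix $P_v=vv^{\mathsf T}-\frac1{16}I$ has zero diagonal, and
$$\operatorname{tr}(P_uP_v)=\langle u,v\rangle^2-\tfrac1{16}.$$
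So the 16 matrices coming from one frame have Gram matrix $I-\frac1{16}J$, of rank 15, where $J$ is the all-ones matrix. Matrices from different frames are orthogonal. Hence the $P_v$ span a space of dimension $8\cdot15=\binom{16}2$. This must be the space of all symmetric matrices with zero diagonal.

Conjugation by $T\in G$ permutes the $P_v$ and preserves the inner product. It therefore preserves their orthogonal complement, the space of diagonal matrices. In particular, $(Te_x)(Te_x)^{\mathsf T}$ is diagonal for each $x$. So the unit vector $Te_x$ has only one nonzero entry. ∎

Every signed permutation matrix can be written uniquely as $T_{h,\pi}$, where $h:V\to\mathbb F_2$ is a function, $\pi$ is a permutation of $V$, and
$$T_{h,\pi}\,v_f=v_{h+\pi f},\qquad \pi f=f\circ\pi^{-1}.$$

Suppose $T_{h,\pi}\in G$. It sends $v_0$ to $v_h$, so $h\in C$. It sends the frame of $v_0$ to the frame of $v_h$, so $\pi R=R$. Applying this to the coordinate functions shows that $\pi$ is affine.

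Conversely, let $h$ be quadratic and let $\pi$ be affine with linear part $g$. Then $h+\pi C$ consists of the quadratic functions whose forms lie in $b_h+gK$. We conclude that **$G$ consists exactly of the $T_{h,\pi}$ with $h$ quadratic, $\pi$ affine with linear part $g$, and**
$$gK=K+b_h.\tag{2}$$

For every $g\in GL(V)$, the set $gK$ is a Kerdock set. By Lemma 1, equation (2) has exactly one solution $b_h$. Hence the homomorphism
$$G\to GL(V),\qquad T_{h,\pi}\mapsto g,$$
is onto, and its kernel is
$$E=\{T_{h,\pi}:h\in R,\ \pi\text{ a translation}\}.$$
On $\mathbb R^{16}=(\mathbb R^2)^{\otimes4}$, the group $E$ is generated by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acting in each of the four factors. It is thus the central product of four dihedral groups of order 8, which is $2^{1+8}_+$.

The stabilizer of $v_0$ in $G$ is given by $h=0$. It is therefore exactly the group of coordinate permutations preserving $C$. By (2), it consists of the affine maps whose linear part fixes $K$. By Lemma 2, this group is $2^4{:}A_7$. Its index in $G$ is $2^9|A_8|/(2^4|A_7|)=256$, so $G$ is transitive on $X$. This proves parts 2 and 3.

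## 5. The extension does not split

Identify $V$ with $\mathbb F_{16}$, and let $\sigma$ be multiplication by a generator of $\mathbb F_{16}^\times$. It has order 15, so in $A_8$ it is the product of a 3-cycle and a disjoint 5-cycle. Neither $\sigma^5$ nor $\sigma^3$ has eigenvalue 1. By conjugacy, no 3-cycle or 5-cycle of $A_8$ has eigenvalue 1 on $V$ or on $V^*$. An affine map whose linear part has no eigenvalue 1 has exactly one fixed point.

Suppose that $H$ is a complement to $E$ in $G$, and identify it with $GL(V)=A_8$. An element $T_{h,\pi}\in G$ preserves the frame $F_0$ exactly when $b_h=0$. By (2), this means $gK=K$. So the stabilizer of $F_0$ in $H$ is $H_0=A_7$.

**Step 1: $H_0$ fixes a vector of $F_0$.** The 16 antipodal pairs in $F_0$ are indexed by $R/\{0,1\}=V^*$. An element $T_{h,\pi}\in H_0$ acts on them by the affine map $\ell\mapsto g\ell+\bar h$, where $\bar h$ is the linear part of $h$. Thus each 3-cycle in $H_0$ fixes exactly one pair. It follows that commuting 3-cycles fix the same pair.

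If two 3-cycles on seven letters have at least two letters in common, then both commute with a 3-cycle on the remaining letters. So they too fix the same pair. Changing one letter at a time, we see that all 3-cycles in $H_0$ fix the same pair $\{v,-v\}$. They have odd order, so they fix $v$. They generate $H_0$, so $H_0$ fixes $v$.

**Step 2: the orbit of $v$ is impossible.** By Step 1, the stabilizers in $H$ of $v$ and of $F_0$ both equal $A_7$. So the orbit of $v$ consists of eight vectors $u_1,\dots,u_8$ in different frames, permuted naturally by $A_8$.

A 5-cycle $T_{h,\pi}\in H$ fixes three of these vectors. Its coordinate permutation $\pi$ has order 5 and exactly one fixed point $p$. Two of the three vectors, say $v_f$ and $v_{f'}$, agree at $p$. Then $f+f'$ is $\pi$-invariant and vanishes at $p$, so its weight is divisible by 5. The vectors lie in different frames, so this weight is 6 or 10. Hence it is 10, and $\langle v_f,v_{f'}\rangle=-\frac14$.

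Since $A_8$ is 2-transitive, $\langle u_i,u_j\rangle=-\frac14$ for all $i\ne j$. But then
$$\|u_1+\dots+u_8\|^2=8-\tfrac{56}{4}<0.$$
This contradiction proves part 4 and completes the proof of the theorem. ∎

## 6. Griess's codes

### Agreement with the original definition

Griess [10, 6.1, 6.2, 6.5] identifies the $GL(V)$-module of alternating forms with the $A_8$-module of even-weight vectors in $\mathbb F_2^8$ modulo the all-ones vector. Write $\varepsilon_1,\dots,\varepsilon_8$ for the standard basis of $\mathbb F_2^8$. In our notation, his Optimism Group $\mathcal{OG}$ consists of the $T_{h,\pi}$ with $h$ quadratic, $\pi$ affine with linear part $g$, and $b_h=\varepsilon_1+\varepsilon_{g(1)}$. His Optimism Code is the orbit of $v_0$ under this group.

The 28 classes $\varepsilon_i+\varepsilon_j$ with $i\ne j$ form one orbit. The orbits of $GL(V)$ on nonzero alternating forms are given by rank, and have sizes 28 (rank 4) and 35 (rank 2). So these classes are the nondegenerate forms, and $K=\{\varepsilon_1+\varepsilon_j:1\le j\le8\}$ is a Kerdock set.

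The Optimism Code is therefore our $X$ for this $K$. Moreover $\mathcal{OG}\le G$, and both groups have order $2^9|GL(V)|$. Hence $G=\mathcal{OG}$, which is Theorem 6.13 of [10]. Part 3 of our theorem is Proposition 6.14 there.

### The three-cosine codes

**Corollary** (compare [10, Theorems 4.11 and 4.13]). *There are spherical codes with transitive isometry groups and the following parameters.*

| Dimension | Number of vectors | Cosines |
|---|---|---|
| 16 | 64 and 128 | $-\frac14,\ 0,\ \frac14$ |
| 15 | 64 and 128 | $-\frac13,\ -\frac1{15},\ \frac15$ |
| 14 | 64 | $-\frac37,\ -\frac17,\ \frac17$ |

*Proof.* We shorten the code, as in [1]. Let $S\subset V$ have one or two points, and let $X_S=\{v_f\in X:f|_S=0\}$. An affine function can take arbitrary values at any three distinct points of $V$. So $X_S$ has 128 or 64 vectors, respectively. It contains no antipodal pair, so its cosines lie in $\{0,\pm\frac14\}$.

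All three values occur already for $S=\{p,q\}$. The value $0$ occurs within a frame. The eight vectors of $X_S$ in a frame other than $F_0$ sum to $2(e_p+e_q)$. Their inner products with $v_0$ therefore sum to 1, which forces both $\frac14$ and $-\frac14$ to occur.

For transitivity, note that $A_7$ has index 8 in $GL(V)$. This is prime to 15, so $A_7$ is transitive on $V\setminus\{0\}$, and $2^4{:}A_7$ is 2-transitive on $V$. Given $v_h\in X_S$, choose $T_{h,\pi}\in G$. After multiplying on the right by an element of $2^4{:}A_7$, we may assume that $\pi$ fixes $S$ pointwise. Then $T_{h,\pi}$ fixes $e_x$ for each $x\in S$, preserves $X_S$, and sends $v_0$ to $v_h$.

Finally, delete $r\le|S|$ of the coordinates in $S$ and rescale. Transitivity is preserved, and each cosine $c$ becomes $(16c-r)/(16-r)$. This gives the table. ∎

The 2006 text of [10] prints the 15-dimensional cosines as $-\frac15,-\frac1{15},\frac13$. This is a sign slip: the formula in its Proposition 2.9 gives the values above.
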